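\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem*{claim}{Claim}
\newtheorem*{notation}{Notation}
\newtheorem*{main}{Main Theorem}
\newtheorem*{mainc}{Corollary}
\numberwithin{equation}{section}

\def\Q{{\bf Q}}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\P{{\bf P}}
\def\O{{\mathcal O}}
\def\vol{\operatorname{vol}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title[Threefolds with second Betti number four]{Threefolds with second Betti number four\\ and Sylvester's pentahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Okonek and Van de Ven asked which cubic forms occur as the cup-product form on the second cohomology of a compact K\"ahler threefold. We study this problem over the real numbers, for forms in $n\ge 4$ variables which are sums of $n+1$ complex cubes. For $n=4$ this is the general form, by Sylvester's pentahedral theorem.

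There are six real types of quaternary cubic with a Sylvester pentahedron. We prove that cup-product forms of smooth projective threefolds are dense in three of them. In a fourth, where just one face of the pentahedron is real, no form comes from a compact K\"ahler threefold, although the general one satisfies all the conditions imposed by Hodge theory. This determines which general quaternary cubics are limits of cup-product forms, for four of the five topological types of smooth real cubic surface.
\end{abstract}

\maketitle

\section*{Introduction}

By the \emph{cubic form} of a compact K\"ahler threefold $X$ we mean the form $F_X(D)=D^3$ on $H^2(X,\R)$. Its integral version is the main invariant in the classification of simply connected six-manifolds \cite{Wall}. Okonek and Van de Ven \cite{OV} posed the problem of deciding which cubic forms arise in this way, and Schmitt \cite{Sch} studied the case $b_2=4$ by means of the invariant theory of cubic surfaces.

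Let $F$ be a cubic form on a real vector space $V$ of dimension $n$. We write the associated trilinear form as a product, and call $Q_E(D)=E\cdot D^2$ the \emph{polar} of $E\in V$. We say that $F$ is \emph{realisable} if it is linearly equivalent over $\R$ to $F_X$ for some compact K\"ahler threefold $X$. Only countably many equivalence classes are realisable, so it is natural to ask for their closure. We say that $F$ is \emph{approximable} if it is a limit of forms on $V$ realised by smooth projective threefolds.

Hodge theory gives a necessary condition. If $F_X$ has finite automorphism group, then $h^{2,0}(X)=0$, and so the \emph{positive index cone}
$$\{L\ :\ L^3>0,\ Q_L \text{ has signature } (1,n-1)\}$$
is non-empty. The restrictions on the real form that I know of in the literature are all of this Hodge-theoretic kind; see \cite{OV, Voi}. Further inequalities are known for volume polynomials \cite{Huh}, but they concern a prescribed collection of nef classes, whereas here the nef cone is unknown.

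For $n\ge4$, we call $F$ a \emph{Sylvester form} if
$$F=c_0x_0^3+\dots+c_nx_n^3,\qquad x_0+\dots+x_n=0,$$
where the $c_i$ are non-zero complex numbers, the complex linear forms $x_i$ span $V^*\otimes\C$, and complex conjugation permutes the pairs $(c_i,x_i)$. Thus some of the terms are real and the rest fall into conjugate pairs. The expression has \emph{type} $(a,b)$, where $a\ge b$, if $a$ of the real terms have coefficients of one sign and $b$ have coefficients of the other sign. A general real quaternary cubic is a Sylvester form, the planes $x_i=0$ being the faces of its \emph{Sylvester pentahedron}. The six possible types are then $(5,0)$, $(4,1)$, $(3,2)$, $(3,0)$, $(2,1)$ and $(1,0)$.

\begin{main} Let $F$ be a Sylvester form in $n\ge4$ variables.

(i) If there are at least two conjugate pairs of terms, then $F$ is not the cubic form of any compact K\"ahler threefold.

(ii) If $F$ has type $(n+1,0)$, $(n-1,2)$ or $(n-1,0)$, then $F$ is approximable.

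(iii) In all other cases, some polar of $F$ is positive definite.
\end{main}

The real locus of a smooth real cubic surface is either a connected sum of $1$, $3$, $5$ or $7$ projective planes, or the disjoint union of a projective plane and a sphere \cite{Seg}.

\begin{mainc} Let $F=0$ be a smooth real cubic surface with a Sylvester pentahedron, whose real locus is not homeomorphic to $\P^2(\R)$. Then $F$ is approximable if and only if at least three faces of the pentahedron are real. Moreover the equation of every smooth real cubic surface with two real components is approximable.
\end{mainc}

The quaternary forms of type $(1,0)$ make up an open set, whose general member has a non-empty positive index cone (Remark 2.3). So part (i) is not a consequence of the Hodge--Riemann relations on $H^*(X,\R)$. The classification for $n=4$ is not complete: we do not decide which forms of types $(4,1)$ and $(2,1)$ are approximable.

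Part (i) comes from comparing two constraints on the pseudoeffective cone of a smooth projective threefold. If $E$ is an irreducible surface, the Hodge index theorem on a resolution of $E$ shows that $Q_E$ has at most one positive eigenvalue on $N^1(X)_\R$. Wilson \cite{W1, W2} used this fact to locate the rigid surfaces on Calabi--Yau threefolds. It prevents the pseudoeffective cone from being too large. The next result prevents it from being too small.

\begin{prop} Let $X$ be a smooth projective threefold, and $\psi\ne0$ a linear form on $N^1(X)_\R$ which is non-negative on all effective divisors. Then there is a non-zero pseudoeffective class $M$ such that

{\rm (a)} $Q_M$ is negative semidefinite on $\ker\psi$;

{\rm (b)} $Q_{M+L}$ has at most one positive eigenvalue on $N^1(X)_\R$, for every nef class $L$.
\end{prop}

\begin{proof} Let $\mathcal A$ be the set of linear forms $D\mapsto A^2\cdot\pi^*D$, where $\pi:X'\to X$ is a birational morphism from a smooth projective threefold and $A$ is a real ample class on $X'$. We first check that $\psi\in\overline{\mathcal A}$. This sharpening of the duality theorem of \cite{BDPP} is known (see \cite{LX}), and we recall the argument. By \cite[Theorem A]{BFJ}, the volume function is differentiable at each big class $D_0$, with derivative $3\langle D_0^2\rangle$; the positive intersection product $\langle D_0^2\rangle$ lies in $\overline{\mathcal A}$ by its construction. For $H$ ample and $\varepsilon>0$, the form $\psi_\varepsilon=\psi+\varepsilon H^2$ is positive on all non-zero pseudoeffective classes. The slice $\psi_\varepsilon=1$ of the pseudoeffective cone is therefore compact, and the volume attains its maximum on it at some big class $D_0$. Then $\langle D_0^2\rangle=\vol(D_0)\psi_\varepsilon$. Hence $\psi_\varepsilon\in\overline{\mathcal A}$, and so $\psi\in\overline{\mathcal A}$.

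Write $\psi=\lim\psi_k$, with $\psi_k\in\mathcal A$ given by $\pi_k$ and $A_k$, and put $M_k=\pi_{k*}A_k$. This is a non-zero pseudoeffective class, and
$$Q_{M_k+L}(D)=(A_k+\pi_k^*L)\cdot(\pi_k^*D)^2 .$$
By the Hodge index theorem, this form has at most one positive eigenvalue for $L$ nef, and for $L=0$ it is negative semidefinite on $\ker\psi_k$. Any positive multiple of $M_k$ has the same properties. We take for $M$ a limit point of the classes $M_k/\|M_k\|$.
\end{proof}

\begin{rem} The class $M$, and the classes of irreducible surfaces, may lie anywhere in $N^1(X)_\R$. It is therefore essential for us that $F$ is the form on the whole of $H^2(X,\R)$, and not just on a subspace containing an ample class.
\end{rem}

The paper is organised as follows. Section 1 contains the elementary facts we need about Sylvester forms, including part (iii) of the Main Theorem. In Section 2 we apply Proposition 0.1 to a real face of the pentahedron and obtain part (i). In Section 3 we show that extracting a chain of divisors over a curve splits one cube in the cubic form into several, and that the resulting singularities can be removed without changing the second cohomology. In Section 4 we apply this to a curve on an exceptional ruled surface, and deduce part (ii).

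\section{Polars of real Sylvester forms}

For a Sylvester form, the polar of $E$ is
\begin{equation}\label{polar}
Q_E=\sum_{i=0}^n\xi_i(E)\,x_i^2,\qquad\text{where }\xi_i=c_ix_i .
\end{equation}
Any $n$ of the $x_i$ are linearly independent. We are free to multiply all the $x_i$ by the same non-zero real number, adjusting the $c_i$ accordingly. In particular we may reverse the signs of all the $c_i$.

\begin{lem} If $l_0,\dots,l_n$ are complex linear forms with $\sum x_i^2l_i=0$, then all the $l_i$ vanish.
\end{lem}

\begin{proof} Take $x_1,\dots,x_n$ as coordinates and write $l_0=\sum a_jx_j$. For distinct $i,j,k\ge1$, the coefficient of $x_ix_jx_k$ in the relation is $2(a_i+a_j+a_k)$. As $n\ge4$, the vanishing of all these sums implies that the $a_j$ are equal, and hence zero. So $l_0=0$, and the other $l_i$ vanish by symmetry.
\end{proof}

\begin{cor} {\rm (a)} If the cubic form of a compact K\"ahler threefold $X$ is a Sylvester form, then $X$ is projective and $H^2(X,\R)=N^1(X)_\R$.

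{\rm (b)} For $n=4$, the Sylvester forms of any given type form an open subset of the space of real cubics, and the union of these six open sets is dense.
\end{cor}

\begin{proof} (a) Let $J$ be the real endomorphism of $H^2(X,\R)$ which acts by $\sqrt{-1}\,(p-q)$ on $H^{p,q}$. Since the cup product respects the Hodge decomposition, $D^2\cdot JD=0$ for all $D$. Thus $\sum c_ix_i^2\,(x_i\circ J)=0$, and $J=0$ by Lemma 1.1. Hence $h^{2,0}(X)=0$, and the assertions follow from Kodaira's embedding theorem and the Lefschetz theorem on $(1,1)$-classes.

(b) Consider the map $(l_0,\dots,l_4)\mapsto\sum l_i^3$ on those five-tuples of linear forms which are permuted by conjugation in a prescribed way. Its source and target both have real dimension $20$. By Lemma 1.1 its differential is injective at a tuple giving a Sylvester form, and nearby tuples give Sylvester forms of the same type. This proves openness.

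By Sylvester's theorem \cite[Section 9.4.1]{Dolg}, a general complex quaternary cubic is in a unique way a sum of five cubes, and any four of the linear forms are independent. If the cubic is real, conjugation permutes these cubes, and we may choose equations $l_i$ for the five planes which are also permuted. The line of linear relations among the $l_i$ is stable under conjugation, so it is spanned by an invariant relation $\sum\lambda_il_i=0$. We take $x_i=\lambda_il_i$.
\end{proof}

\begin{lem} Suppose that a Sylvester form $F$ has at most one conjugate pair of terms, and that its real terms have coefficients of both signs. Then some polar of $F$ is positive definite, and the real locus of the hypersurface $F=0$ is homeomorphic to $\P^{n-2}(\R)$.
\end{lem}

\begin{proof} Since both signs occur, there is a class $E_1$ at which the non-real $x_i$ vanish and all the real $\xi_i$ are positive. If every term is real, then $Q_{E_1}$ is positive definite. Otherwise let $x_1=\bar x_0$. Then $Q_{E_1}$ is positive semidefinite, and its kernel is the line on which the real $x_i$ vanish. On this line $x_0$ is purely imaginary and $Q_E=-2\Re(\xi_0(E))\,|x_0|^2$ for every $E$. Choose $E_0$ with $\Re\xi_0(E_0)<0$. The polar of $E_1+\varepsilon E_0$ is then positive definite for small $\varepsilon>0$.

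If $Q_E$ is positive definite, then $E^3>0$, and for $D\notin\R E$ the cubic polynomial $t\mapsto F(D+tE)$ has positive derivative. It therefore has exactly one real root. So projection from $E$ is a continuous bijection from the compact real locus onto $\P^{n-2}(\R)$.
\end{proof}

\section{Non-existence when there are two conjugate pairs}

\begin{notation} When $F$ has exactly two conjugate pairs of terms, we write $z=x_0=\bar x_1$ and $w=x_2=\bar x_3$. Then $V$ is the hyperplane
$$2\Re z+2\Re w+x_4+\dots+x_n=0$$
in $\C^2\times\R^{n-3}$, and \eqref{polar} becomes
\begin{equation}\label{two}
Q_E=2\Re\bigl(c_0z(E)\,z^2\bigr)+2\Re\bigl(c_2w(E)\,w^2\bigr)+\sum_{i\ge4}\xi_i(E)\,x_i^2 .
\end{equation}
We let $N\subset V$ be the three-dimensional subspace $x_4=\dots=x_n=0$.
\end{notation}

\begin{lem} Suppose that $z(E)$ and $w(E)$ are not both zero.

{\rm (a)} If $Q_E$ has at most one positive eigenvalue, then $\xi_i(E)\le0$ for all $i\ge4$.

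{\rm (b)} The form $Q_E$ takes a positive value on $N$.
\end{lem}

\begin{proof} Each of the first two terms of \eqref{two}, if non-zero, has signature $(1,1)$ on the corresponding copy of $\C$. Suppose first that both are non-zero. Their sum is positive definite on some real plane in $\C^2$. This plane meets the real hyperplane $N\subset\C^2$ non-trivially, which gives (b). If some $\xi_i(E)$ with $i\ge4$ is positive, then \eqref{two} is positive definite on a three-dimensional subspace of $\C^2\times\R^{n-3}$, and hence on a plane in $V$. This gives (a).

By symmetry, it remains to consider the case $w(E)=0$, $z(E)\ne0$. Both statements then follow from the surjectivity of the maps $(z,x_4,\dots,x_n):V\to\C\times\R^{n-3}$ and $z:N\to\C$.
\end{proof}

\begin{prop} A Sylvester form with at least two conjugate pairs of terms is not realisable.
\end{prop}

\begin{proof} Suppose that $F=F_X$. By Corollary 1.2, $X$ is projective and $V=N^1(X)_\R$, so we may fix an ample class $L$ at which none of the $x_i$ vanishes. If there were three or more conjugate pairs, $Q_L$ would be the restriction to a hyperplane of a form with at least three positive eigenvalues. It would then have at least two itself, contrary to the Hodge index theorem. So there are exactly two pairs, and we use the notation above.

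\begin{claim} There is an index $i\ge4$ such that $\xi_i(E)\le0$ for every irreducible surface $E$ on $X$.
\end{claim}

If not, choose for each $i\ge4$ an irreducible surface $E_i$ with $\xi_i(E_i)>0$. Its polar has at most one positive eigenvalue, so $z(E_i)=w(E_i)=0$ by Lemma 2.1(a). As $x_4,\dots,x_n$ are independent on $V$, it then follows from \eqref{two} that $\xi_j(E_i)\le0$ for all $j\ge4$ with $j\ne i$. Moreover
$$0<E_i\cdot L^2=\sum_{j\ge4}\xi_j(E_i)\,x_j(L)^2 .$$
The square matrix with entries $\xi_j(E_i)x_j(L)^2$, for $i,j\ge4$, is thus strictly diagonally dominant, and so it is invertible. Rescaling the columns, we see that the matrix with entries $x_j(E_i)$ is invertible too. But its rows sum to zero, since $z(E_i)=w(E_i)=0$. This proves the Claim.

We may now apply Proposition 0.1 with $\psi=-\xi_i$, to obtain a non-zero pseudoeffective class $M$. Since $N\subset\ker\psi$, Lemma 2.1(b) shows that $z(M)=w(M)=0$. For $\varepsilon>0$, we then have $z(M+\varepsilon L)\ne0$, and the polar of $M+\varepsilon L$ has at most one positive eigenvalue. Applying Lemma 2.1(a) and letting $\varepsilon\to0$, we get $\xi_j(M)\le0$ for all $j\ge4$. By \eqref{two} this gives $M\cdot L^2\le0$, which is impossible for a non-zero pseudoeffective class.
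\end{proof}

\begin{rem} If there are exactly two conjugate pairs and $c_0\notin\R$, the positive index cone is non-empty. To see this, take a class with $w=0$, with $x_4,\dots,x_n$ small and $\xi_4,\dots,\xi_n$ negative, and with $\Im z=\pm1$. For one choice of the sign, $F$ is positive there. The polar has signature $(1,n-2)$, and its kernel is the line on which $z$ and the real $x_i$ vanish. On this line $w$ is purely imaginary. A small perturbation of the class in a direction with $\Re(c_2w)>0$ therefore produces signature $(1,n-1)$.

An explicit example of type $(1,0)$ is
$$F(a,b,c,d)=3a^2b-b^3+3c^2d-d^3-(a+c)^3 .$$
At $L=(2,-4,0,1)$ we have $F(L)=7$, and
$$Q_L=(a+2b)^2-(2a+c)^2-3a^2-d^2$$
has signature $(1,3)$. By \cite{Wall}, the form $6F$ belongs to a closed simply connected spin six-manifold with $b_3=0$ and $p_1=0$. If its cohomology in degree $2k$ is declared to have type $(k,k)$, then $L$ satisfies the hard Lefschetz theorem and the Hodge--Riemann relations. Nevertheless no compact K\"ahler manifold has the same real cohomology ring.
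\end{rem}

For the last statement of the Corollary we need the following observation.

\begin{lem} A smooth real cubic surface with two real components is not of type $(1,0)$.
\end{lem}

\begin{proof} The form $F$ is hyperbolic with respect to the points inside the spherical component. Let $\Pi$ be the open cone over these points on which $F>0$. By \cite{Gar}, it is convex and the polars of its points have exactly one positive eigenvalue. Its closure contains no line, as the surface is not a cone.

Suppose that $F$ has type $(1,0)$, so that $z$ and $w$ vanish simultaneously only at the origin. By Lemma 2.1(a), $\xi_4\le0$ on $\Pi$. Thus $-\xi_4$ is a limit of linear forms $\psi_k$ which are positive on $\overline\Pi\setminus\{0\}$. On the slice $\psi_k=1$ of $\Pi$, the form $F$ attains a maximum at some point $M_k$, and the polar of $M_k$ is negative semidefinite on $\ker\psi_k$. A limit point of the $M_k/\|M_k\|$ then has a polar which is negative semidefinite on $N=\ker\xi_4$. This contradicts Lemma 2.1(b).
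\end{proof}

\section{Chains of exceptional divisors over a curve}

\begin{notation} In this section $Y$ is a smooth projective threefold, $C\subset Y$ is a smooth connected curve, and $S$ is an effective divisor which contains $C$ and is smooth along it. We put $\sigma=S\cdot C$, and write $-\nu$ for the degree of the normal bundle of $C$ in $S$. We assume that $\sigma>0$ and $\nu>0$. Fix integers $0=m_0<m_1<\dots<m_r$, and set
\begin{equation}\label{kappa}
\sigma_j=\sigma+j\nu,\qquad
\kappa_i=\frac{\sigma}{\sigma_{m_{i-1}}}-\frac{\sigma}{\sigma_{m_i}}\quad(1\le i\le r),\qquad
\kappa_{r+1}=\frac{\sigma}{\sigma_{m_r}} .
\end{equation}
The $\kappa_i$ are positive, with sum $1$. Let $W\to Y$ be the normalised blow-up of the product of the ideals $\mathcal J_i=\mathcal I_S+\mathcal I_C^{m_i}$, for $1\le i\le r$.
\end{notation}

Near a point of $C$, choose coordinates in which $S$ is given by $u=0$ and $C$ by $u=v=0$. Then $\mathcal J_i=(u,v^{m_i})$. So $W$ is locally the product of a disc with the toric surface whose rays are
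$$(0,1),\ (m_1,1),\ \dots,\ (m_r,1),\ (1,0).$$
The ray $(m_i,1)$, for $1\le i\le r$, corresponds to a prime exceptional divisor $W_i$. The last cone is smooth. The cone spanned by $(m_{i-1},1)$ and $(m_i,1)$ gives a curve along which $W$ looks like $\C\times\C^2/\mu_d$, where $d=m_i-m_{i-1}$ and $\mu_d$ acts with weights $(1,-1)$. In particular $W$ is a rational homology manifold, and has a cubic form $F_W$ on $H^2(W,\R)$.

\begin{lem} The space $H^2(W,\R)$ may be identified with the space of tuples $(D,y_1,\dots,y_{r+1})$, where $D\in H^2(Y,\R)$ and $\sum y_i=D\cdot C$, in such a way that
\begin{equation}\label{chain}
F_W=D^3+\frac1{\nu\sigma}\Bigl((D\cdot C)^3-\sum_{i=1}^{r+1}\frac{y_i^3}{\kappa_i^2}\Bigr).
\end{equation}
\end{lem}

\begin{proof} Put $(Y_0,S_0,C_0)=(Y,S,C)$. For $1\le j\le m_r$, let $Y_j$ be the blow-up of $Y_{j-1}$ along $C_{j-1}$, with exceptional divisor $e_j$. Let $S_j\cong S$ be the strict transform of $S_{j-1}$, and put $C_j=S_j\cap e_j\cong C$. We use the same symbol for a class and its pull-backs. Locally, the $j$th blow-up inserts the ray $(j,1)$. Hence $\widetilde Y=Y_{m_r}$ is a resolution of $W$, and the divisors it contracts are those with $j\notin\{m_1,\dots,m_r\}$.

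By Poincar\'e duality, $H^2(W,\R)$ injects into $H^2(\widetilde Y,\R)$. For $j<m_r$, the class $D-\sum t_ke_k$ has degree $t_j-t_{j+1}$ on a fibre of the $j$th prime exceptional divisor. So for classes coming from $W$, the coefficient $t_j$ is constant on each block $m_{i-1}<j\le m_i$. Conversely every such class comes from $W$, because $\mathcal J_i$ becomes invertible on $W$ and defines the divisor $e_1+\dots+e_{m_i}$ on $\widetilde Y$.

For such a class, put $D_j=D-\sum_{k\le j}t_ke_k$ and $w_j=D_j\cdot C_j$. Since $e_k\cdot C_j=-\nu$ for $k\le j$, we have
$$S_j\cdot C_j=\sigma_j,\qquad w_j=w_{j-1}+\nu t_j,\qquad \deg N_{C_j/Y_j}=\sigma_j-\nu .$$
Let $t$ be the common value of the $t_j$ on the $i$th block. Then $\lambda_i=w_j-t\sigma_j$ is independent of $j$ for $m_{i-1}\le j\le m_i$. For $j$ in the block, the usual formula for the blow-up of a curve gives
$$D_j^3-D_{j-1}^3=-3t^2w_{j-1}+t^3(\sigma_{j-1}-\nu)=-3\lambda_it^2-t^3(\sigma_{j-1}+\sigma_j).$$
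On the other hand, $(w_j^3-\lambda_i^3)/\sigma_j=3\lambda_i^2t+3\lambda_it^2\sigma_j+t^3\sigma_j^2$, and likewise with $j-1$ in place of $j$. Therefore
$$\nu\,(D_j^3-D_{j-1}^3)=\frac{w_{j-1}^3-\lambda_i^3}{\sigma_{j-1}}-\frac{w_j^3-\lambda_i^3}{\sigma_j}.$$
Summing over all $j$, and putting $\lambda_{r+1}=w_{m_r}$, we obtain
$$\nu\sigma\,(D_{m_r}^3-D^3)=w_0^3-\sum_{i=1}^{r+1}\kappa_i\lambda_i^3 .$$
For $i\le r$ we also have $\kappa_i\lambda_i=\sigma\,(w_{m_{i-1}}/\sigma_{m_{i-1}}-w_{m_i}/\sigma_{m_i})$, and so $\sum_{i=1}^{r+1}\kappa_i\lambda_i=w_0=D\cdot C$. Setting $y_i=\kappa_i\lambda_i$ gives \eqref{chain}. Finally $D,y_1,\dots,y_r$ are coordinates on $H^2(W,\R)$, since for fixed $D$ the passage from the $r$ values of $t$ to $\lambda_1,\dots,\lambda_r$ is triangular with non-zero diagonal entries.
\end{proof}

We cannot replace $W$ by a resolution, as this would increase $b_2$. We pass instead to a finite cover. The use of general covers to remove quotient singularities is standard (compare \cite{KV}); the point to check is that the second cohomology is unchanged.

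\begin{prop} The form \eqref{chain} is realised by a smooth projective threefold.
\end{prop}

\begin{proof} Let $A$ be the sum of $W_1+W_3+W_5+\cdots$ and a sufficiently ample Cartier divisor, so that $A$ is an ample $\Q$-Cartier Weil divisor. Each singular curve of $W$ lies on exactly one $W_i$ with $i$ odd. In a local chart $U/\mu_d$, with $U\subset\C^3$, this divisor is the image of a coordinate plane. Thus $A$ corresponds to a faithful character of $\mu_d$.

Choose $k$ with $kA$ very ample, and a general divisor $R\in|kA|$. It is smooth away from the singular curves, and transverse to them. Let
$$W'=\operatorname{Spec}_W\bigoplus_{j=0}^{k-1}\O_W(-jA)$$
be the associated cyclic cover. If $f$ is a local equation of $R$, then over $U/\mu_d$ the cover is $\{y^k=f\}/\mu_d$, where $\mu_d$ acts faithfully on $y$. The hypersurface $y^k=f$ in $U\times\C$ is smooth, and $\mu_d$ acts freely on it except over the finitely many points where $R$ meets a singular curve. So $W'$ has only isolated cyclic quotient singularities, and at each of them the pull-back of $A$ again corresponds to a faithful character. We repeat the construction on $W'$, with a branch divisor avoiding these points, and obtain a smooth projective threefold $X$. Both covers are connected, being totally ramified along their branch divisors.

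Let $R'\subset W'$ be the preimage of $R$. Its complement is an affine rational homology manifold of complex dimension three, so $H^2_c(W'\setminus R',\R)$ is dual to $H^4(W'\setminus R',\R)=0$. Hence $H^2(W',\R)$ injects into $H^2(R',\R)$. The covering group $\mu_k$ fixes $R'$ pointwise, and so acts trivially on $H^2(W',\R)$. It follows that $H^2(W',\R)=H^2(W,\R)$. The same argument applies to $X\to W'$. Therefore $F_X$ is a positive multiple of $F_W$, and so is equivalent to it over $\R$.
\end{proof}

\section{Approximation by projective threefolds}

We shall apply Proposition 3.2 to a threefold $Y$ with $b_2=2$. Let $Z$ be a smooth projective threefold with $b_2=1$ and very ample class $H$. Let $Y\to Z$ be the blow-up of a smooth connected curve $\Gamma$ of degree $\delta=H\cdot\Gamma$, with exceptional divisor $E$. Then
$$(xH-tE)^3=H^3x^3-3\delta xt^2+(\deg N_{\Gamma/Z})\,t^3 .$$
For suitable positive multiples $u$ of $x$ and $\tau$ of $t$, this becomes
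\begin{equation}\label{base}
F_Y=u^3-3u\tau^2+I\tau^3,\qquad I=(\deg N_{\Gamma/Z})\,(H^3)^{1/2}\,\delta^{-3/2}.
\end{equation}

\begin{lem} The values of $I$ obtained in this way are dense in $\R$.
\end{lem}

\begin{proof} If $\Gamma$ is a complete intersection of type $(a,b)$ in $Z=\P^3$, then $I=(a+b)/\sqrt{ab}$. These values are dense in $[2,\infty)$.

Now let $\Gamma\subset\P^4$ be a smooth complete intersection of type $(m,m,m)$, and $Z$ a general hypersurface of degree $k>m$ containing it. Then $Z$ is smooth away from $\Gamma$ by Bertini's theorem. It is smooth along $\Gamma$ because a general section of the globally generated rank three bundle $N^*_{\Gamma/\P^4}(k)$ has no zeros. We have $b_2(Z)=1$, $H^3=k$, $\delta=m^3$ and $\deg N_{\Gamma/Z}=(3m-k)m^3$. Thus $I=(3-k/m)\sqrt{k/m}$, and these values are dense in $(-\infty,2]$.
\end{proof}

\begin{prop} Let $I\in\R$ and $K>0$, and let $\kappa_1,\dots,\kappa_{r+1}$ be any positive numbers with sum $1$. Then the form in $r+2$ variables
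\begin{equation}\label{model}
u^3-3u\tau^2+I\tau^3+K\Bigl(\tau^3-\sum_{i=1}^{r+1}\frac{y_i^3}{\kappa_i^2}\Bigr),\qquad \sum_{i=1}^{r+1}y_i=\tau,
\end{equation}
is approximable.
\end{prop}

\begin{proof} The set of approximable forms is closed. By Lemma 4.1 we may therefore assume that $I$ comes from a threefold $Y$ as in \eqref{base}. In taking limits below, we eliminate $y_{r+1}$ and regard all the forms as defined on $H^2(Y,\R)\oplus\R^r$.

Fix a very ample divisor $G_0$ on $Y$ with $G_0-E$ ample. For a small rational $\eta>0$ and an integer $a\ge0$, put
$$B=H-\eta E,\qquad G=G_0+aH .$$
Then $B$ and $G-E$ are ample, and $G$ is very ample. For $m$ large and divisible, a general member of $|mB|$ cuts out a smooth connected curve $C$ on $E$. Let $b$ and $e$ be equations for this member and for $E$. Choose general sections $g$ of $\O_Y(mB+G-E)$ and $h$ of $\O_Y(G)$. They have no common zero on $C$, so the divisor $S\in|mB+G|$ defined by $eg+bh=0$ contains $C$ and is smooth along it. Since $\deg N_{C/Y}=(mB+E)\cdot C$, the invariants of Section 3 are
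$$\sigma=m\,(mB+G)\cdot B\cdot E>0,\qquad \nu=m\,(G-E)\cdot B\cdot E>0 .$$
Also $D\cdot C=m\,\ell(D)$, where $\ell(D)=B\cdot E\cdot D$.

Let $m\to\infty$, keeping $\eta$ and $a$ fixed. Then $\nu/\sigma\to0$ and $\nu\sigma/m^3\to\Theta$, where
$$\Theta=\bigl((G-E)\cdot B\cdot E\bigr)\,(B^2\cdot E).$$
The partial sums of the numbers defined in \eqref{kappa} are $1-(1+m_i\nu/\sigma)^{-1}$, for $1\le i\le r$. As $\nu/\sigma\to0$, we can choose the integers $m_i$ so that these numbers tend to the prescribed $\kappa_i$. Applying Proposition 3.2 and dividing the $y_i$ by $m$, we conclude that
\begin{equation}\label{middle}
F_Y(D)+\frac1\Theta\Bigl(\ell(D)^3-\sum\frac{y_i^3}{\kappa_i^2}\Bigr),\qquad \sum y_i=\ell(D),
\end{equation}
is approximable.

Now let $\eta\to0$. We have $H^2\cdot E=0$ and $H\cdot E^2=-\delta$, and so
$$\ell(xH-tE)\to\delta t,\qquad H\cdot B\cdot E=\eta\delta,\qquad B^2\cdot E=2\eta\delta+O(\eta^2).$$
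As $a$ varies, $\Theta$ runs through an increasing arithmetic progression whose first term and common difference both tend to zero with $\eta$. We can therefore choose $a$, depending on $\eta$, so that $\Theta$ tends to any given positive number. Since $\delta t$ is a positive multiple of $\tau$, a suitable choice makes \eqref{middle} converge to a form which becomes \eqref{model} on rescaling the $y_i$.
\end{proof}

\begin{prop} Every Sylvester form of type $(n+1,0)$, $(n-1,2)$ or $(n-1,0)$ is approximable.
\end{prop}

\begin{proof} In each case we can number the terms, and choose the overall sign of the $x_i$, so that the following holds. The terms with $i\ge2$ are real with $c_i>0$, and the first two terms are either conjugate, or real with $c_0c_1>0$. After an arbitrarily small perturbation we may assume that $c_0\ne c_1$.

The linear form $\tau=x_0+x_1$ is real, and $\Phi=c_0x_0^3+c_1x_1^3$ is a real binary cubic. The line $\tau=0$ is spanned by the real vector $p$ with $x_0(p)=-x_1(p)=\zeta$, where $\zeta=1$ if the two terms are real and $\zeta=\sqrt{-1}$ if they are conjugate. We have $\Phi(p)=\zeta^3(c_0-c_1)\ne0$. Completing the cube, we find a real linear form $u$, independent of $\tau$, with
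$$\Phi=u^3+\alpha u\tau^2+\beta\tau^3 .$$
The polar of $p$ with respect to $\Phi$ is a non-zero multiple of $3u^2+\alpha\tau^2$. It is also equal to $\zeta(c_0x_0^2-c_1x_1^2)$, which is indefinite in both cases. Hence $\alpha<0$. Multiplying all the $x_i$ by a positive constant, we may assume that $\alpha=-3$.

For $1\le i\le n-1$, write $c_{i+1}=\rho_i^{-2}$ with $\rho_i>0$, and put $y_i=-x_{i+1}$. Then $\sum y_i=\tau$ and
$$F=u^3-3u\tau^2+\beta\tau^3-\sum_{i=1}^{n-1}\frac{y_i^3}{\rho_i^2}.$$
With $\rho=\sum\rho_i$, this is the form \eqref{model} for $r=n-2$, $\kappa_i=\rho_i/\rho$, $K=\rho^{-2}$ and $I=\beta-K$.
\end{proof}

Parts (i), (ii) and (iii) of the Main Theorem are Proposition 2.2, Proposition 4.3 and Lemma 1.3 respectively.

To deduce the Corollary, note that the hypothesis on the real locus excludes types $(4,1)$ and $(2,1)$, by Lemma 1.3. The other types with at least three real faces are approximable by Proposition 4.3. The forms of type $(1,0)$ are not approximable, since by Corollary 1.2(b) and Proposition 2.2 they make up an open set containing no realisable form. Finally, the smooth cubics with two real components form an open set, in which the Sylvester forms are dense. By Lemma 2.4 all of these have at least three real faces, so they are approximable, and hence so are their limits.

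\end{document}
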